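\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\ord}{ord}

\title[Polynomial objective functions and Chern-Mather classes]{Polynomial objective functions on varieties and Chern-Mather classes}
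\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Maxim, Rodriguez, Wang and Wu expressed the bidegrees of the critical correspondence of linear optimization on an affine variety through its Chern-Mather class. We treat arbitrary polynomial families of objective functions. We bound each bidegree by an explicit expression in Chern-Mather classes and a Newton polygon, and we determine exactly when the bound is attained on every variety. This is the case for linear functions with any polynomial regularizer, for the Euclidean distance, and for $p$-norms. Nothing is assumed about the singularities of the variety or its position at infinity. We also give a family whose bidegrees admit no linear formula in Chern-Mather classes, on any smooth projective compactification.
\end{abstract}

\maketitle

\section{Introduction}

Let $V\subset\bC^n$ be an irreducible affine variety of dimension $d$. The pairs $(x,u)$ such that $x$ is a critical point of $u\cdot x$ on $V_{\reg}$ are dense in the conormal variety $T^*_V\bC^n$. The bidegrees $b_k$ of its closure in $\bP^n\times\bP^n$ are the \emph{linear optimization (LO) bidegrees} of $V$. Let $Eu_V$ be the local Euler obstruction, extended by zero, and let $c_*$ be MacPherson's transformation \cite{MP}. Write $c^{Ma}(V)=c_*(Eu_V)=\sum_i a_i[\bP^i]\in A_*(\bP^n)$. Maxim, Rodriguez, Wang and Wu \cite[Theorem 1.1]{LO} proved that
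\begin{equation}\label{eq_LO}
\sum_k b_kt^{n-k}=\sum_i(-1)^{d-i}a_i\,t^{n-i}(1+t)^i
\end{equation}
for every $V$. In \cite[Remark 1.5]{LO} they suggested looking for analogues for other objective functions, among them the Euclidean distance (ED) and $p$-norms.

In this paper, we take up this problem for all polynomial families $F(x,u)$, where $u\in\bC^m$ is the data. Adding unused parameters, we assume throughout that $m\geq n$. After discarding a function of $u$, we can write
\[
F(x,u)=G(x)+K(x,u),\qquad K(x,0)=K(0,u)=0.
\]
A nonzero polynomial $K$ with this vanishing property will be called a \emph{coupling}. We absorb $G$ into the variety, by replacing $V$ with the graph of $G|_V$. Thus we consider an arbitrary closed irreducible $d$-dimensional variety $X\subset\bC^{1+n}$, with coordinates $z=(y,x)$, and the functions
\[
F_u(z)=y+K(x,u).
\]
This setting also allows $G$ to be an algebraic function.

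The \emph{critical correspondence} is $\cE=\{(z,u)\mid d_zF_u\in T^*_X\bC^{1+n}\}$. For $0\le k\le n$, let $L\subset\bC^n$ be an affine subspace of codimension $k$, and let $M\subset\bC^m$ be one of dimension $k$. Consider
\[
\Psi:\bC\times L\times M\longrightarrow T^*\bC^{1+n},\qquad (z,u)\longmapsto d_zF_u.
\]
We call the points of $\Psi^{-1}(T^*_X\bC^{1+n})$ \emph{solutions}, and denote by $I(K,L,M)$ the sum of the intersection multiplicities of the isolated ones. The \emph{$k$-th bidegree} $e_k(X)$ is the value of $I(K,L,M)$ for general $L$ and $M$. If $\cE$ has the expected dimension $m$, its class in $\bP^n\times\bP^m$ is $\sum_k e_k[\bP^k\times\bP^{m-k}]$. For $X=\{0\}\times V$ and $K=u\cdot x$, we have $e_k=b_k$.

The \emph{Newton polygon} $\Delta$ of $K$ is the convex hull of the rectangles $[0,\alpha]\times[0,\beta]$, where $(\alpha,\beta)=(\deg_x,\deg_u)$ runs over the bidegrees of the monomials of $K$. List its vertices off the axes as $(\alpha_0,\beta_0),\dots,(\alpha_r,\beta_r)$, with $\alpha_0>\dots>\alpha_r$ and $\beta_0<\dots<\beta_r$. Put
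\[
\lambda_0=0,\qquad \lambda_j=\frac{\alpha_{j-1}-\alpha_j}{\beta_j-\beta_{j-1}}\quad(j\ge1),\qquad \rho_j=\alpha_j+\lambda_j\beta_j=\max_{\Delta}\,(\alpha+\lambda_j\beta).
\]

Let $Y$ be a smooth projective normal crossing compactification of $\bC^{1+n}$ dominating $\bP^1\times\bP^n$, with projection $\pi:Y\to\bP^n$. Let $E$ and $H$ be the pullbacks of the divisors at infinity of $\bP^1$ and $\bP^n$. We choose $Y$ so that, for each $j$ and near each point, $E\ge\rho_jH$ or $E\le\rho_jH$. Set $D_j=\max(E,\rho_jH)$, and define rational numbers $a_{i,j}$ by
\begin{equation}\label{eq_a}
\pi_*\big((1+D_j)^{-1}\cap c_*(Eu_X)\big)=\sum_{i=0}^n a_{i,j}[\bP^i]\quad(0\le j\le r),\qquad a_{i,r+1}=0.
\end{equation}
They do not depend on $Y$. If $\rho_j$ is an integer, \eqref{eq_a} is the image in $\bP^n$ of the Chern-Mather class of $X\setminus\{y=P(x)\}$, for a general polynomial $P$ of degree $\rho_j$ (see Section \ref{sec_nash}).

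Finally, let $w=(a,b)$ be a nonzero pair of nonnegative integers. Give $x$ weight $a$ and $u$ weight $b$, and let $K_w$ be the part of $K$ of top weight. Its mixed Hessian defines the $2$-form
\[
\sigma_w=d(d_xK_w)=\sum_{i,j}\frac{\partial^2K_w}{\partial x_i\partial u_j}\,du_j\wedge dx_i .
\]
Only finitely many forms arise in this way. A variety is \emph{isotropic} if $\sigma_w$ restricts to zero on its smooth locus. Let $\Omega_w\subset\bC^n\times\bC^m$ be the open set where $x\ne0$ if $a>0$, and $u\neq0$ if $b>0$. The group $\bC^*$ acts on it with weights $w$, and we put
\[
\pi_w:\Omega_w\to\bP^n\times\bP^m,\qquad \pi_w(x,u)=\lim_{s\to\infty}(s^ax,s^bu).
\]
We call $K$ \emph{nondegenerate} if $\dim\pi_w(T)<m$ for every $w$ and every irreducible, invariant, isotropic subvariety $T\subset\Omega_w$. Since $\pi_w$ contracts the orbits, it is enough that no $\sigma_w$ has an isotropic subvariety of dimension greater than $m$.

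Our main result is the following.

\begin{theorem}\label{thm_main}
Let $K$ be any coupling. For a closed irreducible $d$-dimensional variety $X\subset\bC^{1+n}$, define $\hat e_k(X)$ by
\begin{equation}\label{eq_main}
\sum_{k=0}^n\hat e_k\,t^{n-k}\equiv\sum_{j=0}^r\sum_{i=0}^n(-1)^{d-i}(a_{i,j}-a_{i,j+1})\,\beta_j\,t^{n-i}(\beta_j+\alpha_jt)^{i-1}\pmod{t^{n+1}}.
\end{equation}
\begin{enumerate}
\item We have $e_k(X)\le\hat e_k(X)$ for all $X$ and $k$.
\item Equality holds for all $X$ and $k$ if and only if $K$ is nondegenerate.
\end{enumerate}
\end{theorem}

Nondegeneracy involves neither the variety nor the term $G$. It holds for the usual objective functions, and it occurs for every Newton polygon.

\begin{proposition}\label{prop_ex}
A coupling $K$ is nondegenerate in each of the following cases.
\begin{enumerate}
\item $K=\sum_{i=1}^n\kappa_i(x_i,u_i)$, where the $\kappa_i$ are couplings in two variables with the same Newton polygon.
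\item $m=n$, and for the top degree form $K_{(1,1)}$ of $K$, the maps $x\mapsto\nabla_uK_{(1,1)}(x,0)$ and $u\mapsto\nabla_xK_{(1,1)}(0,u)$ vanish only at the origin.
\end{enumerate}
\end{proposition}

Case (2) covers $F=Q(x-u)$ for any polynomial $Q$ of degree at least two whose leading form defines a smooth projective hypersurface. The formula for $p$-norms is written out in Section \ref{sec_ex}.

We record two consequences. The first one contains \eqref{eq_LO}.

\begin{corollary}\label{cor_det}
Let $K$ be nondegenerate and $X=\{0\}\times V$. Then the bidegrees $e_k(X)$ and the class $c^{Ma}(V)$ determine each other by a triangular linear transformation. For $K=u\cdot x$, this transformation is \eqref{eq_LO}.
\end{corollary}

The second one extends the equality of LO bidegrees and sectional LO degrees, \cite[Theorem 1.4]{LO}, to the functions $G(x)+u\cdot x$ with arbitrary $G$.

\begin{corollary}\label{cor_ED}
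Let $K=u\cdot x$. Let $L\subset\bC^n$ be a general affine subspace of codimension $k$, and let $l(x)$ be a general affine function. Then, for every $X$,
\[
e_k(X)=(-1)^{d-k}\chi\big(Eu_X|_{\{x\in L,\ y\ne l(x)\}}\big)=e_0\big(X\cap(\bC\times L)\big),
\]
where the last term is summed over irreducible components. In particular, the bidegrees of the ED correspondence of any affine variety are the ED degrees of its general affine sections.
\end{corollary}

One may hope that degenerate couplings obey some other formula, which uses Chern-Mather classes on a better compactification. Our last result rules this out in general.

\begin{theorem}\label{thm_no}
Let $K=u_1x_1+u_2x_2+u_3x_3+u_4x_1^2+u_5x_2^2$, and write $e_1(V)=e_1(\{0\}\times V)$. For every smooth projective compactification $Z$ of $\bC^3$, there are smooth irreducible surfaces $V,V'\subset\bC^3$ with $e_1(V)\ne e_1(V')$, whose Chern-Mather classes in $A_*(Z)$ agree in all positive dimensions. Consequently, no homomorphism $A_*(Z)\to\bQ$ sends $c_*(Eu_V)$ to $e_1(V)$ for all irreducible $V\subset \bC^3$.
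\end{theorem}

\subsection{Comparison with earlier work}
The closest result is \eqref{eq_LO}. Like its proof in \cite{LO}, our argument rests on the logarithmic description of Chern-Mather classes from \cite{MRWW}. The proof in \cite{LO} then uses that the correspondence is a cone in a trivial twist of $\Omega^1_{\bP^n}(\log H)$. This is not available for nonlinear families. We instead count zeros of a logarithmic $1$-form, in the spirit of \cite{Huh}, and show that its zeros at infinity come from isotropic subvarieties.

For linear functions, the relation between affine polar degrees and Euler characteristics goes back to \cite{STV} and \cite{ST}. Goertz \cite{Go} recently studied the gap between the $b_k$ and the projective polar degrees. For nonlinear families, the results we know of mostly concern the number of critical points for general data. The case $k=0$ of Corollary \ref{cor_ED} follows from \cite{STV}, and it was applied to the ED degree in \cite{MRW}. Formulas in terms of polar classes, under transversality assumptions at infinity, are given in \cite{DHOST} for the ED degree and in \cite{KKS} for $p$-norms. For smooth varieties there are also Euler characteristic formulas in \cite{AH} and \cite{KKS}. In \cite{NR}, \cite{BSW} and \cite{Rose}, the variety is defined by general equations of prescribed degrees or supports.

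The form of Theorem \ref{thm_main}, a bound together with a criterion for equality on initial forms, is modeled on Bernstein's theorem \cite{Be}. The $2$-form given by the mixed Hessian of a cost function is familiar from optimal transport \cite{KM}.

\section{Logarithmic Nash bundles. Chern-Mather classes}\label{sec_nash}

We use Chow groups with rational coefficients, and the intersection theory of \cite{Ful}. Divisors and their pullbacks are denoted by the same letter, and $h$ is the hyperplane class of $\bP^n$.

Two $\bQ$-divisors $A,A'$ on a smooth variety are \emph{comparable} if, near each point, $A\ge A'$ or $A\le A'$. Their coefficientwise maximum $P$ then commutes with pullback, and $P-A$ and $P-A'$ have disjoint supports. By principalization of ideals, finitely many effective $\bQ$-divisors become pairwise comparable after blowing up centers lying over their supports. Hence a compactification $Y$ as in the introduction exists. Any two are dominated by a third. So the functoriality of $c_*$ and the projection formula show that \eqref{eq_a} is independent of $Y$.

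If $\varphi$ is a constructible function on $Y$, and $D$ is a general member of a base point free linear system, then
\begin{equation}\label{eq_bertini}
c_*(\varphi\cdot1_D)=\frac{D}{1+D}\cap c_*(\varphi)
\end{equation}
(compare \cite[Proposition 2.6]{Alu}). Indeed, $\varphi$ is a combination of pushforwards of the constant function $1$ from smooth projective varieties, and on each of these \eqref{eq_bertini} follows from Bertini's theorem and adjunction. If $\rho_j$ is an integer, then $\cO(D_j)$ is generated by $y$ and the polynomials in $x$ of degree at most $\rho_j$. This gives the interpretation of \eqref{eq_a} stated in the introduction.

Let $\partial Y=Y\setminus\bC^{1+n}$ and $\cV=\Omega^1_Y(\log\partial Y)$. We need the following case of \cite[Theorem 1.1]{MRWW}; see \cite[Sections 2 and 3]{LO} for this formulation.

\begin{theorem}\label{thm_log}
Let $C$ be the closure of $T^*_X\bC^{1+n}$ in the total space of $\cV$, and let $s_*(C)$ be its Segre class. Then
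\[
c(\cV)\cap s_*(C)=\sum_i(-1)^{d-i}c_i(Eu_X)\in A_*(Y),
\]
where $c_i(Eu_X)$ is the $i$-dimensional component of $c_*(Eu_X)$.
\end{theorem}

Resolving the logarithmic Gauss map, we get a smooth projective variety $\widetilde X$, a morphism $\nu:\widetilde X\to Y$ birational onto $\overline X$, and an exact sequence of vector bundles
\[
0\to\cC\to\nu^*\cV\to\cN\to0
\]
which is the conormal sequence of $X_{\reg}$ on a dense open set. We call $\cN$ the \emph{logarithmic Nash bundle}. It has rank $d$. The map $\cC\to C$ is proper and birational, so $s_*(C)=\nu_*(c(\cC)^{-1}\cap[\widetilde X])$. The class in Theorem \ref{thm_log} is therefore $\nu_*(c(\cN)\cap[\widetilde X])$, and \eqref{eq_a} becomes
\begin{equation}\label{eq_nash}
\pi_*\nu_*\Big(\frac{c(\cN)}{1-D_j}\cap[\widetilde X]\Big)=\sum_i(-1)^{d-i}a_{i,j}[\bP^i].
\end{equation}

\section{The polar divisor and the twisted Nash bundle}\label{sec_twist}

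Fix $X$ and $\Delta$. Let $B$ be the hyperplane at infinity of $\bP^m$, and put $N_j=\alpha_jH+\beta_jB$. Choose a birational morphism $g:W\to\widetilde X\times\bP^m$ from a smooth projective variety, on which the divisors $E$, $N_j$, $\rho_jH$ ($0\le j\le r$) are all pairwise comparable. We take $g$ to be an isomorphism outside the support $\partial W$ of $E+H+B$. Let $\mu:W\to\bP^n\times\bP^m$ be the induced map, and define the \emph{polar divisor}
\[
\cD=\max(E,N_0,\dots,N_r).
\]
Its support is $\partial W$.

\begin{proposition}\label{prop_chern}
For $0\le k\le n$, we have $\int_WH^kB^{m-k}\,c_d(\cN(\cD))=\hat e_k(X)$.
\end{proposition}

\begin{proof}
Put $\cD_j=\max(E,N_0,\dots,N_j)$, $P_j=\max(D_j,N_j)$ and, for $j\ge1$, $Q_j=\max(D_j,N_{j-1})$. Then $\cD_0=P_0$, since $N_0\ge\rho_0H$. For $j\geq1$ we have
\[
N_j=\rho_jH+\beta_j(B-\lambda_jH),\qquad N_{j-1}=\rho_jH+\beta_{j-1}(B-\lambda_jH).
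\]
In particular, $B$ and $\lambda_jH$ are comparable. Where $B\ge\lambda_jH$, the divisors $\rho_jH,N_0,\dots,N_{j-1}$ are at most $N_{j-1}$, and $N_{j-1}\le N_j$. There $\cD_j=P_j$ and $\cD_{j-1}=Q_j$. Where $B\le\lambda_jH$, we have $N_j\le N_{j-1}\le\rho_jH$. There $\cD_j=\cD_{j-1}$ and $P_j=Q_j$.

Hence $A=\cD_j-\cD_{j-1}$ and $A'=Q_j-\cD_{j-1}$ have disjoint supports, and $P_j=\cD_{j-1}+A+A'$. The second difference
\[
\frac1{1-P_j}-\frac1{1-Q_j}-\frac1{1-\cD_j}+\frac1{1-\cD_{j-1}}
\]
is a multiple of $AA'$, so it vanishes. Summing over $j$ gives
\begin{equation}\label{eq_tel}
\frac1{1-\cD}=\sum_{j=0}^r\frac1{1-P_j}-\sum_{j=1}^r\frac1{1-Q_j}.
\end{equation}

Each of the $P_j$ and $Q_j$ has the form $P=\max(D,N)$, where $N=\alpha H+\beta B$, and $D\ge\alpha H$ comes from $\widetilde X$. Since $(P-D)(P-N)=0$, we have
\[
(1-D)(1-N)=(1-P)\big(1-\min(D,N)\big).
\]
Now $\min(D,N)=\alpha H+\min(D-\alpha H,\beta B)$. The last summand lies over a subset of codimension two in $\widetilde X\times\bP^m$, so its pushforward is zero. By the projection formula,
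\[
g_*\frac1{1-P}=\frac{1-\alpha H}{(1-D)(1-\alpha H-\beta B)}=\frac1{1-D}\sum_{k\ge0}\frac{\beta^kB^k}{(1-\alpha H)^k}.
\]

The class $c_d(\cN(\cD))$ is the codimension $d$ part of $c(\cN)/(1-\cD)$. We pair $P_j$ with $Q_{j+1}$ in \eqref{eq_tel} and use \eqref{eq_nash}. The integral in the statement then equals
\begin{equation}\label{eq_int}
\sum_{j=0}^r\beta_j^k\int_{\bP^n}\Big(\frac h{1-\alpha_jh}\Big)^k\cap\sum_i(-1)^{d-i}(a_{i,j}-a_{i,j+1})[\bP^i].
\end{equation}
This is $(-1)^da_{0,0}$ for $k=0$. For $k\ge1$ it is
\begin{equation}\label{eq_explicit}
\sum_{j=0}^r\sum_{i\ge k}(-1)^{d-i}\binom{i-1}{k-1}\alpha_j^{i-k}\beta_j^k\,(a_{i,j}-a_{i,j+1}).
\end{equation}
In both cases it is the coefficient of $t^{n-k}$ in \eqref{eq_main}.
\end{proof}

Let $\cP$ be the vector space of all polynomials in $(x,u)$ whose monomials have bidegrees in $\Delta$. The definitions of $\Psi$, of solutions, and of $I(K',L,M)$ make sense for any $K'\in\cP$.

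The form $dy$ is a section of $\cV(E)$, and each $dx_i$ is a section of $\cV(H)$. Moreover, $\alpha H+\beta B\le\cD$ for all $(\alpha,\beta)\in\Delta$. Therefore $dy+d_xK'$ induces a global section
\[
\theta_{K'}\in H^0(W,\cN(\cD)).
\]
We call a triple $(K',L,M)$ \emph{good} if $\theta_{K'}$ has no zero on $\partial W\cap\mu^{-1}(\overline L\times\overline M)$. As $W$ is projective, this is a Zariski open condition on the triple.

\begin{corollary}\label{cor_good}
If $(K',L,M)$ is good and $\dim M=k$, then $I(K',L,M)=\hat e_k(X)$.
\end{corollary}

\begin{proof}
Together with the equations of $\overline L$ and $\overline M$, the section $\theta_{K'}$ gives a section of $\cN(\cD)\oplus\cO(H)^{k}\oplus\cO(B)^{m-k}$, a bundle of rank $\dim W$. Its zero set is projective and avoids $\partial W$. The image of this zero set in $\bC^{1+n}\times\bC^m$ is the set of solutions, which is therefore finite. By Proposition \ref{prop_chern}, the localized top Chern class of the section has degree $\hat e_k$.

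Over $\bC^{1+n}$, the subbundle $\cC\subset\nu^*T^*\bC^{1+n}$ is the zero scheme of the tautological section of $\cN$. So the localized class is the refined pullback $\Psi^![\cC]$. Since $[\cC]$ pushes forward to $[T^*_X\bC^{1+n}]$, and refined pullback commutes with proper pushforward \cite[Theorem 6.2]{Ful}, its degree is $I(K',L,M)$.
\end{proof}

\section{Critical points at infinity}\label{sec_infty}

The next proposition controls the zeros of $\theta_K$ on the boundary by a condition in which $X$ does not appear.

\begin{proposition}\label{prop_boundary}
Let $K$ be a coupling with Newton polygon $\Delta$. Let $R\subset\partial W$ be a closed irreducible subvariety on which $\theta_K$ vanishes. Then $\mu(R)$ is the closure of $\pi_w(T)$, for some weight $w$ and some irreducible, invariant, isotropic $T\subset\Omega_w$.
\end{proposition}

\begin{proof}
Choose a smooth birational model $W'\to W$ with a prime divisor $\Gamma$ dominating $R$. We shrink $W'$ freely around the generic point of $\Gamma$, and let $\tau$ be an equation of $\Gamma$. Put
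\[
a=\ord_\Gamma H,\qquad b=\ord_\Gamma B,\qquad \gamma=\max_j(a\alpha_j+b\beta_j),\qquad \delta=\ord_\Gamma\cD .
\]
Then $\delta=\max(\ord_\Gamma E,\gamma)>0$. The functions $\tau^ax$, $\tau^bu$ and $\tau^\delta y$ are regular. Denote their restrictions to $\Gamma$ by $\bar x$, $\bar u$ and $\bar y$. We have $\bar x\neq0$ if $a>0$, $\bar u\ne0$ if $b>0$, and $\bar y\ne0$ if $\delta>\gamma$.

Pullback of forms maps $\cV$ to $\Omega^1_{W'}(\log\Gamma)$. This map kills $\cC$ on a dense open set, hence everywhere, so it factors through $\cN$. Since $\theta_K$ vanishes on $R$, the section $\tau^\delta(dy+d_xK)$ of $\Omega^1_{W'}(\log\Gamma)$ vanishes along $\Gamma$. Let $K_{[\delta]}$ be the part of $K$ of weight $\delta$ with respect to $(a,b)$. In $\Omega^1_{W'}(\log\Gamma)|_\Gamma=\Omega^1_\Gamma\oplus\cO_\Gamma\frac{d\tau}\tau$, the vanishing reads
\begin{equation}\label{eq_lead}
d\bar y-\delta\bar y\,\frac{d\tau}\tau+\sum_i\frac{\partial K_{[\delta]}}{\partial x_i}(\bar x,\bar u)\Big(d\bar x_i-a\bar x_i\frac{d\tau}\tau\Big)=0.
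\end{equation}
If $\delta>\gamma$, then $K_{[\delta]}=0$ and the left side has the nonzero residue $-\delta\bar y$, which is impossible. Thus $\delta=\gamma$. It follows that $w=(a,b)$ is nonzero and $K_{[\delta]}=K_w$.

Consider the map $\bC^*\times\Gamma\to\bC\times\Omega_w$ given by $(s^\gamma\bar y,s^a\bar x,s^b\bar u)$. The pullback of $dy+d_xK_w$ under this map is $s^\gamma$ times the left side of \eqref{eq_lead}, with $d\tau/\tau$ replaced by $-ds/s$. So it is zero. Differentiating, we see that $\sigma_w$ pulls back to zero as well. Let $T$ be the closure of the image of $\bC^*\times\Gamma$ in $\Omega_w$. It is irreducible and invariant, and it is isotropic by generic smoothness. Finally, $\pi_w(s^a\bar x,s^b\bar u)$ is the composite $\Gamma\to R\to\bP^n\times\bP^m$. This proves the assertion.
\end{proof}

Isotropic subvarieties can often be bounded by means of the two Legendre maps.

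\begin{lemma}\label{lem_leg}
Suppose that $(x,u)\mapsto(u,\nabla_uK_w)$ has finite fibers, or that $(x,u)\mapsto(x,\nabla_xK_w)$ has fibers of dimension at most $m-n$. Then isotropic subvarieties of $\sigma_w$ have dimension at most $m$.
\end{lemma}

\begin{proof}
We have $\sigma_w=d(d_xK_w)=-d(d_uK_w)$. So each map pulls the standard symplectic form back to $\pm\sigma_w$. The image of an isotropic variety is then isotropic in $\bC^{2m}$, respectively $\bC^{2n}$, and has dimension at most $m$, respectively $n$.
\end{proof}

\section{The proofs}\label{sec_proofs}

We begin with Proposition \ref{prop_ex}, whose first part is needed for Theorem \ref{thm_main}.

\begin{proof}[Proof of Proposition \ref{prop_ex}]
(1) The $\kappa_i$ have the same polygon, so $K_w=\sum_i(\kappa_i)_w$. Thus $\sigma_w=\sum_i f_i(x_i,u_i)\,du_i\wedge dx_i$. Each $f_i$ is nonzero, because every monomial of $\kappa_i$ involves both variables. Let $T$ be irreducible and isotropic, and let $J$ be the set of $i$ such that $f_i$ vanishes on $T$. For $i\in J$, the projection of $T$ to the $(x_i,u_i)$-plane lies in a curve. The projection of $T$ to the product of the other planes is isotropic for a form which is symplectic at its general point. So it has dimension at most $n-|J|$. Hence $\dim T\le|J|+(n-|J|)+(m-n)=m$.

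(2) Denote the two maps by $f(x)$ and $f'(u)$. They are homogeneous of degree $\deg K-1$ and vanish only at the origin, so they are finite. The form $K_w$ equals $u\cdot f(x)$, $K_{(1,1)}$ or $x\cdot f'(u)$, according as $a>b$, $a=b$ or $a<b$. In the first two cases $\nabla_uK_w$ is $f(x)$ plus terms of lower degree in $x$. In the third case $\nabla_xK_w=f'(u)$. So Lemma \ref{lem_leg} applies to every $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
\emph{Step 1. Equality for nondegenerate couplings.} Let $K$ be nondegenerate. By Proposition \ref{prop_boundary}, the image under $\mu$ of the zero set of $\theta_K$ on $\partial W$ has dimension less than $m$. A general $\overline L\times\overline M$ has codimension $m$ and misses this image. Hence $(K,L,M)$ is good, and $e_k=\hat e_k$ by Corollary \ref{cor_good}.

\smallskip
\emph{Step 2. The inequality.} The coupling $\sum_{i=1}^n\sum_{j=0}^rx_i^{\alpha_j}u_i^{\beta_j}$ has polygon $\Delta$, and it is nondegenerate by Proposition \ref{prop_ex}(1). By Step 1, good triples exist for each $X$ and $k$. They are therefore dense in the irreducible variety of all triples. By conservation of number, when a triple is slightly perturbed, each isolated solution splits into nearby isolated solutions of the same total multiplicity. Corollary \ref{cor_good} now gives
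\begin{equation}\label{eq_all}
I(K',L,M)\le\hat e_k(X)\qquad\text{for all $K'\in\cP$ and all $L$, $M$.}
\end{equation}
This proves (1).

It remains to show that some inequality is strict when $K$ is degenerate. We will find $X$ and $k$ such that a small perturbation of $(K,L,M)$ has an extra solution near infinity.

\smallskip
\emph{Step 3. Choice of $X$ and $k$.} Let $T\subset\Omega_w$ be irreducible, invariant and isotropic, with $\dim\pi_w(T)\ge m$. Let $\gamma>0$ be the weight of $K_w$, and let $\zeta$ be the vector field generating the action. By Cartan's formula,
\[
\gamma\,d_xK_w=d(\iota_\zeta d_xK_w)+\iota_\zeta\sigma_w .
\]
The last term vanishes on $T_{\reg}$, since $\zeta$ is tangent to it. Therefore
\[
d\psi+d_xK_w=0\ \text{ on }T_{\reg},\qquad\text{where }\ \psi=-\frac a\gamma\sum_ix_i\frac{\partial K_w}{\partial x_i}.
\]
Let $X$ be the closure of the image of the equivariant map $(\psi,x):T\to\bC^{1+n}$, and let $d=\dim X$. On a dense invariant open subset $T^\circ\subset T_{\reg}$, this map is a submersion to $X_{\reg}$. So for $(x,u)\in T^\circ$, the point $z=(\psi(x,u),x)$ is a critical point of $y+K_w(\,\cdot\,,u)$ on $X_{\reg}$. In particular, $dy$ is a combination of the $dx_i$ on $T_zX$, so the projection $X\to\bC^n$ is an immersion at $z$.

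The set $\pi_w(T^\circ)$ contains a locally closed variety of dimension $m$, whose closure has some nonzero bidegree. Hence there is a $k$ such that a general $\overline L\times\overline M$ meets $\pi_w(T^\circ)$. We have $k\le d$, since the projection of $\pi_w(T)$ to $\bP^n$ has dimension at most $d$.

We can also arrange that
\begin{equation}\label{eq_alt}
\alpha_0\ge2\quad\text{or}\quad k=d.
\end{equation}
Indeed, suppose that $\alpha_0=1$. Then $K=x\cdot f(u)$ for a polynomial map $f:\bC^m\to\bC^n$ of degree $\beta_0$. Let $\bar f$ be its part of degree $\beta_0$. Each $K_w$ is $x\cdot f(u)$ or $x\cdot\bar f(u)$. The asymptotic cones of the fibers of $f$ and $\bar f$ lie in $\bar f^{-1}(0)$. As $K$ is degenerate, Lemma \ref{lem_leg} shows that $\bar f^{-1}(0)$ has a component $\Sigma$ of dimension greater than $m-n$. We may then take $w=(0,1)$ and $T=\bC^n\times(\Sigma\setminus\{0\})$. This gives $X=\{0\}\times\bC^n$, and $k=n=d$ has the required property.

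\smallskip
\emph{Step 4. An extra solution.} Fix general $L$ and $M$, so that $I(K,L,M)=e_k(X)$. Pick $(x,u)\in T^\circ$ with $\pi_w(x,u)\in\overline L\times\overline M$, and put
\[
x_s=s^ax,\qquad u_s=s^bu,\qquad z_s=(\psi(x_s,u_s),x_s).
\]
As $s\to\infty$, the point $(x_s,u_s)$ leaves every compact subset of $\bC^n\times\bC^m$ and converges to a point of $\overline L\times\overline M$. Moving $\overline L$ and $\overline M$ by projective transformations which tend to the identity, we obtain affine subspaces $L_s\ni x_s$ and $M_s\ni u_s$ with $L_s\to L$ and $M_s\to M$. Since $k\le d$, a further small change makes $L_s$ transversal to the immersed germ $(X,z_s)$.

Let $\cP_w\subset\cP$ be the subspace of weight $\gamma$. The map $\cP_w\to\bC^n$, $P\mapsto\nabla_xP(x,u)$, is surjective. To see this, use the forms of bidegree $(1,\beta_r)$ if $a=0$, those of bidegree $(\alpha_0,0)$ if $b=0$, and otherwise those whose bidegree is a vertex of $\Delta$ of weight $\gamma$. Moreover,
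\[
\nabla_x(K-K_w)(x_s,u_s)=O(|s|^{\gamma-a-1}),\qquad \nabla_xP(x_s,u_s)=s^{\gamma-a}\nabla_xP(x,u)\quad(P\in\cP_w).
\]
So there are $P_s\in\cP_w$ with $P_s\to0$, such that $\nabla_x(K+P_s)=\nabla_xK_w$ at $(x_s,u_s)$. By Step 3, $(z_s,u_s)$ is a solution for the triple $(K+P_s,L_s,M_s)$.

We perturb once more to make this solution isolated. Choose affine functions $\xi_1,\dots,\xi_d$ of $x$ which are local coordinates on $X$ centered at $z_s$, with $L_s=\{\xi_1=\dots=\xi_k=0\}$. Choose affine functions $v_1,\dots,v_k$ of $u$ which are coordinates on $M_s$ centered at $u_s$. By \eqref{eq_alt}, the polynomial
\[
Q_s=\sum_{i\le k}\xi_iv_i+\frac12\sum_{i>k}\xi_i^2
\]
belongs to $\cP$. Near $(z_s,u_s)$, the solutions for $(K',L_s,M_s)$ are given by the $d$ equations $\partial(y+K')/\partial\xi_i=0$ in the $d$ unknowns $v_1,\dots,v_k,\xi_{k+1},\dots,\xi_d$. Adding $\epsilon Q_s$ to $K'$ adds $\epsilon$ times the identity map to this system. So for all small $\epsilon\ne0$, the point $(z_s,u_s)$ is a solution for $K+P_s+\epsilon Q_s$ with invertible Jacobian. Choose such an $\epsilon_s$ for each $s$, so that $K_s=K+P_s+\epsilon_sQ_s$ tends to $K$.

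For large $s$, the isolated solutions for $(K,L,M)$ deform to isolated solutions for $(K_s,L_s,M_s)$ of total multiplicity $e_k(X)$, which lie in a fixed compact set. The isolated solution $(z_s,u_s)$ lies outside this set. By \eqref{eq_all}, we conclude that $e_k(X)+1\le\hat e_k(X)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_det}]
The divisor $E$ misses $\overline X$, so the class \eqref{eq_a} is $(1+\rho_jh)^{-1}\cap c^{Ma}(V)$. That is, $a_{i,j}=a_i-\rho_ja_{i+1}+\rho_j^2a_{i+2}-\cdots$. For $j<r$, the difference $a_{i,j}-a_{i,j+1}$ involves only $a_{i+1},\dots,a_d$. By \eqref{eq_int}, $e_k$ is thus $(-1)^{d-k}\beta_r^ka_k$ plus a linear combination of $a_{k+1},\dots,a_d$. For $K=u\cdot x$, we have $r=0$ and $\alpha_0=\beta_0=\rho_0=1$, and \eqref{eq_int} gives
\[
b_k=\int_{\bP^n}\frac{h^k}{(1-h)^{k+1}}\cap\sum_i(-1)^{d-i}a_i[\bP^i]=\sum_i(-1)^{d-i}\binom ika_i .
\]
This is \eqref{eq_LO}.
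\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_ED}]
By Theorem \ref{thm_main}, \eqref{eq_int} and \eqref{eq_a},
\[
e_k(X)=(-1)^{d-k}\int_Y\Big(\frac H{1+H}\Big)^k\frac1{1+D_0}\cap c_*(Eu_X).
\]
Repeated use of \eqref{eq_bertini} gives the first equality. A general $\bC\times L$ is transversal to a Whitney stratification of $X$. So $Eu_X$ restricts on it to the sum of the Euler obstructions of the components of $X\cap(\bC\times L)$. Applying the first equality with $k=0$ to these components gives the second one. For the ED correspondence of $V$, take for $X$ the graph of $-\frac12\sum_ix_i^2$ over $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_no}]
Since $c_*$ commutes with pushforward, we may replace $Z$ by a compactification dominating it. So assume that $Z$ maps to $\bP^3$ and that its boundary $\partial Z$ has simple normal crossings. Let $H$ be the pullback of the hyperplane class. Let $U$ be the span of $x_1,x_2,x_3,x_1^2,x_2^2$. Let $\Theta$ be the smallest divisor on $Z$ such that $df\wedge df'$ is a section of $\Omega^2_Z(\Theta)$ for all $f,f'\in U$.

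Let $S\subset Z$ be a smooth irreducible surface meeting $\bC^3$. The forms $df\wedge df'$ restrict to sections of $\omega_S(\Theta)$. Their fixed divisor $\Phi_S$ lies in the boundary. For general $f,f'$, the zero divisor of $df\wedge df'$ is $\Phi_S$ plus a curve with no component in the boundary. Also, $df'$ has finitely many zeros on $S\cap\bC^3$. Away from them, the affine part of this curve is the scheme of critical points of the pencil $f+tf'$. Cutting with a general plane, we get
\begin{equation}\label{eq_e1}
e_1(S\cap\bC^3)=\int_SH\cdot\big(c_1(\omega_S)+\Theta-\Phi_S\big).
\end{equation}

Near a general point of the plane at infinity, use the coordinates given by $x=(1,v,v')/\tau$. Then
\[
d(x_1^2)\wedge d(x_2^2)=-4v\,\tau^{-5}\,d\tau\wedge dv,
\]
while all other pairs of our five monomials give poles of order at most four. So along $\tau=0$, every $df\wedge df'$, viewed as a section of $\Omega_Z^2(\Theta)$, is a multiple of $d\tau\wedge dv$. Let $\ell\subset Z$ be the strict transform of the line $\{\tau=0,\ v=v_0\}$, for a general $v_0$. It is a smooth curve with $H\cdot\ell=1$. The form $d\tau\wedge dv$ vanishes on every plane containing the tangent direction of $\ell$.

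Take a very ample divisor $A$ such that $\mathcal I_\ell(A)$ is globally generated. Let $S\in|A|$ be general, and let $S'\in|A|$ be general among the members containing $\ell$. Both surfaces are smooth. This follows from Bertini's theorem, except for $S'$ along $\ell$. There it holds because a general section of the globally generated rank two bundle $(\mathcal I_\ell/\mathcal I_\ell^2)(A)$ has no zeros. Both surfaces are ample, hence irreducible. By Bertini's theorem and the same global generation, both meet $\partial Z$ in a generically reduced curve.

Put $V=S\cap\bC^3$ and $V'=S'\cap\bC^3$. In dimensions two and one, the classes $c_*(1_V)$ and $c_*(1_{V'})$ both have the components $A$ and $-A\cdot(c_1(\omega_Z)+A+\partial Z)$.

The surface $S$ meets each component of $\partial Z$ in an irreducible curve. It passes through a general point of that component with a general tangent plane. By the minimality of $\Theta$, this gives $\Phi_S=0$. On the other hand, $\Phi_{S'}\ge\ell$ by the computation above. Since $H$ is nef, \eqref{eq_e1} and adjunction give $e_1(V')\le e_1(V)-1$.

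Finally, $Z$ is rational, so $c_*(1_V)-c_*(1_{V'})$ is a multiple of the class of a point of $\bC^3$. A point has $e_1=0$, and the last assertion follows.
\end{proof}

\section{Examples}\label{sec_ex}

\begin{example}[$p$-norms]
Let $F=\sum_i(x_i-u_i)^p$ with $p\ge3$, and put $q=p-1$. Here $X$ is the graph of $G=\sum_ix_i^p$ over $V$. The vertices of $\Delta$ off the axes are $(q,1)$ and $(1,q)$, so $\rho_0=q$ and $\rho_1=p$. Thus $a_{i,0}$ and $a_{i,1}$ are the coefficients of the Chern-Mather class of $V\setminus\{G=P\}$ in $\bP^n$, for a general $P$ of degree $p-1$ and $p$, respectively. For every $V$ we obtain $e_0=(-1)^da_{0,0}$ and, by \eqref{eq_explicit},
\[
e_k=\sum_{i\ge k}(-1)^{d-i}\binom{i-1}{k-1}\Big(q^{i-k}(a_{i,0}-a_{i,1})+q^ka_{i,1}\Big)\qquad(k\ge1).
\]
\end{example}

\begin{example}
Take $p=3$ and $V=\{x_1^3+x_2^3+x_3^3=0\}\subset\bC^3$. This surface is singular, and its whole curve at infinity lies on $\{G=0\}$. We have $(a_0,a_1,a_2)=(-3,0,3)$. Since $G|_V=0$, it follows that
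\[
(a_{0,0},a_{1,0},a_{2,0})=(9,-6,3),\qquad (a_{0,1},a_{1,1},a_{2,1})=(24,-9,3).
\]
The formula gives $(e_0,e_1,e_2)=(9,21,12)$. This can be checked directly. The correspondence has four components, parametrized by $u_i=(1-t\epsilon_i)x_i$ with $x\in V$, $t\in\bC$ and $\epsilon\in\{\pm1\}^3/\pm1$. The component with $\epsilon=(1,1,1)$ has bidegrees $(0,3,3)$, and each of the other three has bidegrees $(3,6,3)$.
\end{example}

\begin{remark}
Theorem \ref{thm_main}(2) concerns the particular formula \eqref{eq_main}, and some degenerate couplings do satisfy a different one. For instance, the critical points of $u_0G(x)+u\cdot x$ on $V$ depend only on $[u_0:u]$. So for any $G$, the bidegrees of this family are given by Corollary \ref{cor_ED}, applied to the graph of $G|_V$. Thus one arbitrary nonlinear function can always be added to the linear system of coordinates. Theorem \ref{thm_no} shows that this fails for two.
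\end{remark}

\end{document}
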